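\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title{The socle pairing on the kappa ring of $M_{g,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Introduction.}

Let $M_{g,n}$ be the moduli space of smooth $n$-pointed curves of genus $g\geq 2$, and let $R^*(M_{g,n})$ be its tautological ring, with $\Q$-coefficients. The intersection numbers in the top degree of this ring are known. It is much harder to say which classes pair to zero with every class of complementary degree. Such classes are the relations predicted by the Gorenstein conjectures, and in the middle degrees they have been found by computer, one genus at a time.

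We solve this problem for polynomials in the $\kappa$ classes, in all degrees, for all $g\geq2$ and all $n\geq1$. Consider the polynomials
$$P_k=[t^k]\Big(1+\sum_{i\geq1}\frac{(4i-1)!!}{4^i\,i!}\,u_it^i\Big)^{2-4k},\qquad k\geq1,$$
which depend on neither $g$ nor $n$. A linear substitution turns polynomials in the $u_i$ into polynomials in the $\kappa$ classes. We prove that the products $P_{\lambda_1}\cdots P_{\lambda_\ell}$ with
$$\lambda_1+\dots+\lambda_\ell=d,\qquad \ell\leq 2d-g$$
give a basis of the $\kappa$ polynomials of degree $d$ that annihilate $R^{g-1-d}(M_{g,n})$. The rank of the pairing is therefore the number of partitions of $d$ with more than $2d-g$ parts. The theorem extends to polynomials involving all but one of the $\psi$ classes. On $M_g$ the same polynomials give closed formulas for a large family of Gorenstein relations that do not follow from the Faber--Zagier relations.

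These results fall short of a presentation of the tautological ring. We do not decide which of our classes vanish in the Chow ring, and for $n=0$ we describe only part of the kernel of the pairing.

The first section collects the facts we use and describes earlier work. In the second section we attach a power series to each class, and show that the class lies in the kernel exactly when its series vanishes to order $g$. The third section computes the orders of vanishing of the $P_k$ and of a second family $Q_{l,k}$. The main theorem is deduced in the fourth section, and the fifth treats $M_g$. Two elementary identities are derived in the appendix.

\section{\bf Known facts and conjectures about the socle pairing}

Let $\psi_i$ be the cotangent class at the $i^{th}$ marking of $\Mb_{g,n}$. We use the $\kappa$ classes of [AC], namely $\kappa_i=\pi_*(\psi_{n+1}^{i+1})$, where $\pi:\Mb_{g,n+1}\to\Mb_{g,n}$ is the forgetful map. The ring $R^*(M_{g,n})$ is the subalgebra of the Chow ring generated by the $\kappa$ and $\psi$ classes. The $\kappa$ classes alone generate the \emph{kappa ring}.

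Looijenga [L] and Faber [F] showed that $R^*(M_g)$ is zero above degree $g-2$ and one-dimensional in that degree, where it is detected by
$$\epsilon_0(\xi)=\int_{\Mb_g}\xi\cdot\lambda_g\lambda_{g-1}.$$
For $n\geq1$ the ring $R^*(M_{g,n})$ is zero above degree $g-1$ [I, GV], and one uses
$$\epsilon(\xi)=\int_{\Mb_{g,n}}\xi\cdot\psi_1\cdots\psi_{n-1}\,\lambda_g\lambda_{g-1}.$$
The class $\psi_1\cdots\psi_{n-1}\lambda_g\lambda_{g-1}$ restricts to zero on every boundary divisor. Hence $\epsilon$ is well defined on $R^{g-1}(M_{g,n})$, and by the usual weight argument it is also defined on the image of this group in cohomology. We extend $\epsilon_0$ and $\epsilon$ by zero in the other degrees. Permuting the markings in $\epsilon$ gives $n$ evaluations. Buryak, Shadrin and Zvonkine [BSZ] proved that together they identify $R^{g-1}(M_{g,n})$ with $\Q^n$.

These integrals are determined by Faber's formula, conjectured in [F] and proved in [GP, Gi]; see also [BS]. There is a constant $\gamma_g\neq0$ such that
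\begin{equation}\label{faber}
\int_{\Mb_{g,r}}\psi_1^{k_1}\cdots\psi_r^{k_r}\lambda_g\lambda_{g-1}=\gamma_g\,\frac{(2g-3+r)!}{\prod_i(2k_i-1)!!}
\end{equation}
whenever the $k_i$ are positive and have sum $g-2+r$. With $(-1)!!=1$, the formula stays true if one exponent is zero. We recall the reason in the appendix.

Faber conjectured that the pairing defined by $\epsilon_0$ is perfect, and verified this for $g\leq23$. The analogous statement for curves of compact type holds in genus one, by Tavakol [T]. It fails for $g\geq2$ and $2g+n\geq12$, by Petersen [Pe] and Canning, Larson and Schmitt [CLS]. Pixton [Pi] has recently disproved the original conjecture for $g=25$. The competing description of the ring is the following one, from [PP].

\begin{conjecture}\label{FZ}
The Faber--Zagier relations span all relations among the $\kappa$ classes on $M_g$.
\end{conjecture}

The Faber--Zagier relations are proved in [PP]. We only need to know how they are indexed. In degree $d$ there is one for each partition $\sigma$ with no part congruent to $2$ modulo $3$ such that $3d-g-1-|\sigma|$ is even and non-negative. A $\kappa$ polynomial that lies in the kernel of the pairing but not in their span is called a \emph{missing relation}. The first one occurs in genus $24$. Ranks of the pairing were computed in low genus by Faber [F] and Liu and Xu [LX] for $M_g$, and by Bergvall [B] and Yin [Y] for $M_{g,1}$.

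The earlier result closest to ours concerns compact type. For $n\geq1$, Pandharipande [P] proved that the $\lambda_g$ pairing between the $\kappa$ polynomials of degree $d$ and $R^*(M_{g,n}^{ct})$ has rank equal to the number of partitions of $d$ with at most $2g-2+n-d$ parts. He also showed that its kernel vanishes in the Chow ring. Janda and Pixton [JP] computed related ranks. As in [P] and [T], we look for monomials that make the pairing triangular. The argument of [P] tests classes against boundary strata, and these are not available on $M_{g,n}$.

\section{\bf The space $V$ and the order of vanishing}

Fix $g\geq2$ and $n\geq1$, and put
$$N=2g-2+n,\qquad S=\Q[\kappa_1,\kappa_2,\dots,\psi_1,\dots,\psi_{n-1}].$$
Here $S$ is a graded polynomial ring, which maps to $R^*(M_{g,n})$. The index $l$ always runs from $1$ to $n-1$. We write $(a)_j=a(a+1)\cdots(a+j-1)$.

For a partition $\lambda$ with $\ell=\ell(\lambda)$ parts, let
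$$\kappa[\lambda]=\sum_{\sigma\in S_\ell}\ \prod_{c\text{ a cycle of }\sigma}\kappa_{\sum_{i\in c}\lambda_i}.$$
This is $\kappa_{\lambda_1}\cdots\kappa_{\lambda_\ell}$ plus monomials with fewer factors, so the $\kappa[\lambda]$ form a basis of $\Q[\kappa_1,\kappa_2,\dots]$. By [AC], the map $\pi:\Mb_{g,n+\ell}\to\Mb_{g,n}$ satisfies
\begin{equation}\label{push}
\pi_*\big(\psi_1^{k_1}\cdots\psi_n^{k_n}\,\psi_{n+1}^{\lambda_1+1}\cdots\psi_{n+\ell}^{\lambda_\ell+1}\big)=\psi_1^{k_1}\cdots\psi_n^{k_n}\,\kappa[\lambda].
\end{equation}

Let $h(z)=1+h_1z+h_2z^2+\cdots$ be a series with indeterminate coefficients, and put $h_0=1$ and $h_\lambda=\prod_ih_{\lambda_i}$. Define
$$E(h)=\sum_\lambda\frac{(-1)^{\ell(\lambda)}}{|\Aut\lambda|}\,\kappa[\lambda]\,h_\lambda=\exp\Big(-\sum_{i\geq1}\kappa_i\,[z^i]\log h\Big).$$
The second equality is the exponential formula for the cycles of a permutation; compare [KMZ]. It shows that $E(h'h)=E(h')E(h)$.

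We also take series $a_l(z)=\sum_{j\geq0}a_{l,j}z^j$ with indeterminate coefficients, and let $A$ be the polynomial ring in all the $h_j$, $j\geq 1$, and $a_{l,j}$. Finally, let $\mathcal B$ be the linear map on power series with $\mathcal B(z^j)=x^j/(\frac32)_j$. The next lemma is Faber's formula written as a generating series.

\begin{lemma}\label{series}
For $0\leq k\leq g-1$ there is a constant $C_k\neq0$ such that
$$\epsilon\Big(E(h)\prod_la_l(\psi_l)\cdot\psi_n^k\Big)=C_k\,[x^{g-1-k}]\ (\mathcal Bh)^{-N}\prod_l\mathcal Ba_l.$$
\end{lemma}

\begin{proof}
Suppose that $|\lambda|+\sum_lj_l=g-1-k$. Apply \eqref{push} and \eqref{faber} with $r=n+\ell(\lambda)$. Only the exponent of $\psi_n$ can be zero. Since $(2j+1)!!=2^j(\frac32)_j$, we get
$$\epsilon\Big(\kappa[\lambda]\prod_l\psi_l^{j_l}\cdot\psi_n^k\Big)=C_k\,\frac{(N)_{\ell(\lambda)}}{\prod_i(\frac32)_{\lambda_i}\prod_l(\frac32)_{j_l}},\qquad C_k=\frac{\gamma_g\,(N-1)!}{2^{g-1-k}(2k-1)!!}.$$
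Now sum over $\lambda$ and the $j_l$, using the expansion
\begin{equation}\label{binom}
\Big(1+\sum_{i\geq1}s_i\Big)^{-N}=\sum_\lambda\frac{(-1)^{\ell(\lambda)}(N)_{\ell(\lambda)}}{|\Aut\lambda|}\,s_\lambda
\end{equation}
with $s_i=h_ix^i/(\frac32)_i$.
\end{proof}

\begin{defn}
Take variables $u_i$ for $i\geq1$ and $v_{l,i}$ for $i\geq0$, each of degree $i$. Let $V\subset\Q[u,v]$ be the span of the monomials $u_\lambda\prod_lv_{l,i_l}$, which contain exactly one variable $v_{l,i}$ for each $l$. Define a linear map
$$K:V\to S,\qquad K\Big(u_\lambda\prod_lv_{l,i_l}\Big)=\frac{\kappa[\lambda]}{(N)_{\ell(\lambda)}}\prod_l\psi_l^{i_l}.$$
\end{defn}

The map $K$ is an isomorphism of graded vector spaces. For $n=1$ we have $V=\Q[u]$, but $K$ is not a ring homomorphism. The kernel of the pairing will be described using the product of $\Q[u,v]$.

\begin{defn}
For $i\geq0$, put $J_i=\mathcal B(z^ih)$. The series $J_0$ has constant term $1$. Define a ring homomorphism
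$$\ev:\Q[u,v]\to A[[x]],\qquad \ev(u_i)=\frac{J_i}{J_0},\qquad\ev(v_{l,i})=\frac{\mathcal B(z^ia_l)}{J_0}.$$
The \emph{order} $\ord(f)$ of $f\in\Q[u,v]$ is the order of vanishing of $\ev(f)$ at $x=0$. The \emph{leading coefficient} of $f$ is the first nonzero coefficient of $\ev(f)$, an element of $A$.
\end{defn}

Since $A$ is a domain, orders add and leading coefficients multiply in a product. Neither depends on the genus.

\begin{prop}\label{criterion}
Let $f\in V$. Then $\epsilon(K(f)\cdot\eta)=0$ for all $\eta\in R^*(M_{g,n})$ if and only if $\ord(f)\geq g$.
\end{prop}

\begin{proof}
We claim that for $0\leq k\leq g-1$,
\begin{equation}\label{pairing}
\epsilon\Big(K(f)\cdot E(h)\prod_la_l(\psi_l)\cdot\psi_n^k\Big)=C_k\,[x^{g-1-k}]\ \ev(f)\,J_0^{1-2g}.
\end{equation}
Let $h'$ be a second series of the same kind as $h$, and consider
$$f=\Big(1+\sum_{i\geq1}h'_iu_i\Big)^{-N}\prod_lv_{l,i_l}.$$
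By \eqref{binom}, the coefficients of the monomials $h'_\lambda$ in these expressions span $V$, so it suffices to check \eqref{pairing} for such $f$. The same expansion gives $K(f)=E(h')\prod_l\psi_l^{i_l}$. The left side of \eqref{pairing} is then computed by Lemma \ref{series}, applied to the series $h'h$ and $z^{i_l}a_l$. We have
$$\mathcal B(h'h)=J_0\Big(1+\sum_{i\geq1}h'_i\ev(u_i)\Big),\qquad\mathcal B(z^{i_l}a_l)=J_0\ev(v_{l,i_l}).$$
The total power of $J_0$ is $-N+n-1=1-2g$, which gives \eqref{pairing}.

The coefficients of the series $E(h)\prod_la_l(\psi_l)\cdot\psi_n^k$, for $0\leq k\leq g-1$, span $R^*(M_{g,n})$. Thus $K(f)$ pairs to zero with every class exactly when $x^g$ divides $\ev(f)J_0^{1-2g}$. The proposition follows because $J_0$ is a unit.
\end{proof}

\section{\bf The polynomials $P_k$ and $Q_{l,k}$}

The variables $u_k$ and $v_{l,k}$ have order $k$. We replace them by generators of about twice that order, whose leading coefficients cannot cancel.

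\begin{defn}
Put $b_i=(\frac12)_{2i}/i!$ and $c_i=(\frac32)_{2i}/i!$, and let
$$U(t)=1+\sum_{i\geq1}b_iu_it^i,\qquad U_l(t)=\sum_{i\geq0}c_iv_{l,i}t^i.$$
Define
$$P_k=[t^k]\,U(t)^{2-4k}\quad(k\geq1),\qquad Q_{l,k}=[t^k]\,U_l(t)\,U(t)^{-1-4k}\quad(k\geq0).$$
\end{defn}

Both polynomials are homogeneous of degree $k$.

\begin{ex}\label{small}
We have $Q_{l,0}=v_{l,0}$ and $Q_{l,1}=\frac{15}{4}(v_{l,1}-u_1v_{l,0})$, while
$$P_1=-\tfrac32u_1,\qquad P_2=\tfrac{63}{16}(3u_1^2-5u_2),\qquad P_3=-\tfrac{495}{64}(12u_1^3-35u_1u_2+35u_3).$$
\end{ex}

To compute their orders we need the hypergeometric series
$$F_j(y)=\sum_{i\geq0}\frac{b_i\,y^i}{(\frac32)_{i+j}},\qquad G_j(y)=\sum_{i\geq0}\frac{c_i\,y^i}{(\frac32)_{i+j}},\qquad j\geq0.$$
We make the substitution $y=\rho(1-\rho)$. Invariance of the residue under a change of variable gives, for any power series $\phi$,
\begin{equation}\label{change}
[y^k]\,\phi=[\rho^k]\ \phi\cdot(1-2\rho)(1-\rho)^{-k-1}.
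\end{equation}
For $j=0$ there are the classical evaluations
\begin{equation}\label{closed}
F_0=(1-\rho)^{-1/2},\qquad G_0=\frac{(1-\rho)^{-1/2}}{1-2\rho},
\end{equation}
which are derived in the appendix.

\begin{lemma}\label{poly}
For each $j\geq0$ there are polynomials $p_j(\rho)$ and $q_j(\rho)$ of degree at most $j$ such that
$$F_j=\frac{p_j(\rho)}{(1-\rho)^{j+1/2}},\qquad G_j=\frac{q_j(\rho)}{(1-2\rho)(1-\rho)^{j+1/2}}.$$
Moreover $p_0=q_0=1$, and $p_j(1)$ and $q_j(1)$ are nonzero.
\end{lemma}

\begin{proof}
Let $I$ be integration with respect to $y$ from the origin, so that
$$(I\phi)(\rho)=\int_0^\rho\phi(s)(1-2s)\,ds.$$
Termwise integration and \eqref{closed} give
$$y^{j+1/2}F_j=I^j\big(\rho^{1/2}\big),\qquad y^{j+1/2}G_j=I^j\Big(\frac{\rho^{1/2}}{1-2\rho}\Big).$$
For $j\geq1$ the second expression equals $I^{j-1}(\frac23\rho^{3/2})$.

If $m>0$ and $p$ is a polynomial, then $I(\rho^mp)$ is $\rho^{m+1}$ times a polynomial of degree at most $\deg p+1$. Hence
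$$I^j(\rho^{1/2})=\rho^{j+1/2}p_j,\qquad I^{j-1}(\tfrac23\rho^{3/2})=\rho^{j+1/2}\,\widetilde q_j,$$
with $\deg p_j\leq j$ and $\deg\widetilde q_j\leq j-1$. Put $q_j=(1-2\rho)\widetilde q_j$ for $j\geq1$. Dividing by $y^{j+1/2}$ gives the stated formulas.

The last display is an identity of functions on $0\leq\rho\leq1$. For $\phi=\rho^m$ with $m>0$, Cauchy's formula for a repeated integral reads
$$(I^j\phi)(\rho)=\frac1{j!}\int_0^\rho\big(y(\rho)-y(s)\big)^j\phi'(s)\,ds.$$
Since $y(1)=0$, the value at $\rho=1$ is
$$\frac{(-1)^j}{j!}\int_0^1s^j(1-s)^j\,\phi'(s)\,ds,$$
and the integrand is positive. Taking $m=\frac12$ and $m=\frac32$ shows that $p_j(1)$ and $q_j(1)$ are nonzero.
\end{proof}

\begin{prop}\label{orders}
(A) The order of $P_k$ is $2k-1$. Its leading coefficient $\alpha_k$ is $-1$ for $k=1$. For $k\geq2$ it is a nonzero multiple of $h_{k-1}$ plus a polynomial in $h_1,\dots,h_{k-2}$.

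(B) The order of $Q_{l,k}$ is $2k$. Its leading coefficient $\beta_{l,k}$ is a nonzero multiple of $a_{l,k}$ plus a combination of $a_{l,0},\dots,a_{l,k-1}$ with coefficients in $\Q[h_1,h_2,\dots]$.
\end{prop}

\begin{proof}
Put $y=tx$. From the definitions,
$$J_0\ev(U(t))=W:=\sum_{j\geq0}h_jx^jF_j(y),\qquad J_0\ev(U_l(t))=W_l:=\sum_{j\geq0}a_{l,j}x^jG_j(y).$$
We regard $W$ and $W_l$ as series in the independent variables $x$ and $y$. Extracting the coefficient of $t^k$ then means applying $x^k[y^k]$.

(A) We have $\ev(P_k)=J_0^{4k-2}\,x^k\,[y^k]W^{2-4k}$. Define $R_i\in A[\rho]$ by
$$\Big(\sum_{j\geq0}h_jp_j(\rho)s^j\Big)^{2-4k}=\sum_{i\geq0}R_i(\rho)s^i.$$
Since $\deg p_j\leq j$, we have $\deg R_i\leq i$. By Lemma \ref{poly},
$$W^{2-4k}=\sum_{i\geq0}(1-\rho)^{2k-1-i}R_i(\rho)\,x^i.$$
So by \eqref{change} the coefficient of $x^i$ in $[y^k]W^{2-4k}$ is
$$[\rho^k]\ (1-2\rho)(1-\rho)^{k-2-i}R_i(\rho).$$
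For $i\leq k-2$ the expression after $[\rho^k]$ is a polynomial of degree at most $k-1$, so the coefficient is zero. For $i=k-1$ it is $T(\rho)/(1-\rho)$, where $T=(1-2\rho)R_{k-1}$ has degree at most $k$. The coefficient of $\rho^k$ is then the sum of all coefficients of $T$, which is $T(1)=-R_{k-1}(1)$. Therefore $x^{2k-1}$ divides $\ev(P_k)$, and its coefficient is
$$\alpha_k=-[s^{k-1}]\Big(\sum_{j\geq0}h_jp_j(1)s^j\Big)^{2-4k}.$$
This is $-1$ for $k=1$. For $k\geq2$ the variable $h_{k-1}$ occurs only in the term $(4k-2)p_{k-1}(1)h_{k-1}$, which is nonzero by Lemma \ref{poly}.

(B) We have $\ev(Q_{l,k})=J_0^{4k}\,x^k\,[y^k]\,W_lW^{-1-4k}$. Define $R'_i\in A[\rho]$, again of degree at most $i$, by
$$\Big(\sum_{j\geq0}a_{l,j}q_j(\rho)s^j\Big)\Big(\sum_{j\geq0}h_jp_j(\rho)s^j\Big)^{-1-4k}=\sum_{i\geq0}R'_i(\rho)s^i.$$
Then
$$W_lW^{-1-4k}=\frac1{1-2\rho}\sum_{i\geq0}(1-\rho)^{2k-i}R'_i(\rho)\,x^i.$$
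The factor $1-2\rho$ in \eqref{change} cancels, and the coefficient of $x^iy^k$ is
$$[\rho^k]\ (1-\rho)^{k-1-i}R'_i(\rho).$$
As before, this is zero for $i\leq k-1$ and equals $R'_k(1)$ for $i=k$. So $\beta_{l,k}=R'_k(1)$, in which $a_{l,k}$ has the nonzero coefficient $q_k(1)$.
\end{proof}

\subsection{Standard monomials}

\begin{defn}
A \emph{standard monomial} is a product
$$w=P_\lambda\prod_lQ_{l,k_l},\qquad P_\lambda=P_{\lambda_1}\cdots P_{\lambda_\ell},$$
where $\lambda$ is a partition, possibly empty, and $k_l\geq0$. Its degree is $|\lambda|+\sum_lk_l$. Its \emph{length} $\ell(w)$ is the number of parts of $\lambda$.
\end{defn}

\begin{prop}\label{basis}
(A) The standard monomials of degree $d$ form a basis of $V^d$.

(B) If $f\in V^d$ is nonzero, then $\ord(f)=2d-\ell$, where $\ell$ is the largest length of a standard monomial occurring in $f$.
\end{prop}

\begin{proof}
The polynomial $P_k$ is $(2-4k)b_ku_k$ plus a polynomial in $u_1,\dots,u_{k-1}$. The polynomial $Q_{l,k}$ is $c_kv_{l,k}$ plus a $\Q[u]$-linear combination of $v_{l,0},\dots,v_{l,k-1}$. This change of generators is triangular and invertible, which proves (A).

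By Proposition \ref{orders}, a standard monomial $w$ of degree $d$ has order $2d-\ell(w)$ and leading coefficient
$$\pm\prod_{\lambda_i\geq2}\alpha_{\lambda_i}\prod_l\beta_{l,k_l}.$$
The same proposition shows that $h_j\mapsto\alpha_{j+1}$, $a_{l,k}\mapsto\beta_{l,k}$ is a triangular automorphism of $A$. Hence the $\alpha_k$ with $k\geq2$ and the $\beta_{l,k}$ are algebraically independent.

A standard monomial of given degree is determined by the $k_l$ and the parts $\lambda_i\geq2$. The leading coefficients of the standard monomials of degree $d$ are therefore linearly independent over $\Q$. So the terms of smallest order in $f$ do not cancel, which proves (B).
\end{proof}

\section{\bf The pairing on $R^*(M_{g,n})$}

\begin{thm}\label{main}
Let $g\geq2$, $n\geq1$ and $0\leq d\leq g-1$. The left kernel of the pairing
$$S^d\times R^{g-1-d}(M_{g,n})\to\Q,\qquad(\xi,\eta)\mapsto\epsilon(\xi\cdot\eta),$$
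has as a basis the classes $K(w)$, where $w$ runs over the standard monomials of degree $d$ with $\ell(w)\leq2d-g$. The classes $K(w)$ of degree $d$ with $\ell(w)>2d-g$ are linearly independent in $R^d(M_{g,n})$ and in $H^{2d}(M_{g,n},\Q)$.
\end{thm}

\begin{proof}
Every element of $S^d$ is $K(f)$ for a unique $f\in V^d$. By Proposition \ref{criterion}, it lies in the kernel exactly when $\ord(f)\geq g$. By Proposition \ref{basis}, this holds exactly when every standard monomial $w$ occurring in $f$ satisfies $2d-\ell(w)\geq g$. The last statement follows because a class that vanishes in the Chow ring or in cohomology lies in the kernel.
\end{proof}

For $\kappa$ polynomials the theorem describes the product in the ring itself.

\begin{cor}\label{kappa}
Let $g\geq2$, $n\geq1$ and $0\leq d\leq g-1$. A $\kappa$ polynomial $\xi$ of degree $d$ satisfies
$$\xi\cdot R^{g-1-d}(M_{g,n})=0\quad\text{in }R^{g-1}(M_{g,n})$$
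if and only if it is a linear combination of the classes $K(P_\lambda\prod_lv_{l,0})$, where $\lambda$ is a partition of $d$ with at most $2d-g$ parts. The rank of the pairing on the $\kappa$ polynomials of degree $d$ is the number of partitions of $d$ with more than $2d-g$ parts. In particular, it does not depend on $n$.
\end{cor}

\begin{proof}
The $\kappa$ polynomials have as a basis the classes $K(w)$ for which all $k_l$ are zero. They are invariant under permutations of the markings. So if $\xi$ lies in the kernel for $\epsilon$, it lies in the kernel for each of the $n$ evaluations. These evaluations detect $R^{g-1}(M_{g,n})$ by [BSZ], and the result follows from Theorem \ref{main}.
\end{proof}

\begin{cor}
On $M_{g,n}$ the classes $\kappa_1,\kappa_2,\dots,\psi_1,\dots,\psi_{n-1}$ satisfy no relation of degree less than $g/2$, in the Chow ring or in cohomology.
\end{cor}

\begin{proof}
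If $2d<g$, no standard monomial has length at most $2d-g$.
\end{proof}

It is necessary to omit one $\psi$ class here. Once all of them are allowed, the Faber--Zagier relations pulled back from $M_g$ give relations in degree $\lfloor g/3\rfloor+1$.

\begin{ex}
On $M_{3,1}$ we have $N=5$, and the kernel in degree $2$ is spanned by
$$K(3u_1^2-5u_2)=\tfrac1{10}(\kappa_1^2-9\kappa_2).$$
In genus $7$ the ranks on the kappa ring in degrees $0,\dots,6$ are $1,1,2,3,4,2,1$, for every $n\geq1$.
\end{ex}

\section{\bf The pairing on $R^*(M_g)$}

Now let $g\geq3$ and $n=0$. Define $K:\Q[u]\to\Q[\kappa_1,\kappa_2,\dots]$ by the same formula as before, with $N=2g-2$. Let $\mathcal K_g^d$ be the space of $\kappa$ polynomials $\xi$ of degree $d$ such that $\epsilon_0(\xi\cdot\eta)=0$ for all $\eta\in R^*(M_g)$.

\begin{thm}\label{unpointed}
Let $\lambda$ run over the partitions of $d$.

(A) The polynomials $K(P_\lambda)$ with $\ell(\lambda)\leq2d-g+1$ are linearly independent elements of $\mathcal K_g^d$.

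(B) The polynomials $K(P_\lambda)$ with $\ell(\lambda)=2d-g+2$ are linearly independent modulo $\mathcal K_g^d$, and hence in $R^d(M_g)$.
\end{thm}

\begin{proof}
The computation in Lemma \ref{series} gives
$$\epsilon_0(E(h))=C\,[x^{g-2}]\,(\mathcal Bh)^{2-2g},\qquad C=2^{2-g}(2g-3)!\,\gamma_g.$$
Replacing $h$ by $h'h$, as in the proof of Proposition \ref{criterion}, we find
$$\epsilon_0\big(K(f)\cdot E(h)\big)=C\,[x^{g-2}]\ \ev(f)\,J_0^{2-2g}$$
for all $f\in\Q[u]$. The right side is zero if $\ord(f)>g-2$, and nonzero if $\ord(f)=g-2$. Both statements now follow from Proposition \ref{basis}.
\end{proof}

\begin{ex}
By Example \ref{small}, the polynomials $P_2$ in genus $4$ and $P_3$ in genus $6$ give, up to scalars,
$$3\kappa_1^2-32\kappa_2\qquad\text{and}\qquad\kappa_1^3-32\kappa_1\kappa_2+352\kappa_3.$$
Both agree with the computations of [F]. The first is the relation found there on $M_4$. The second vanishes on $M_6$, where $2304\,\kappa_1\kappa_2=127\,\kappa_1^3$ and $2304\,\kappa_3=5\,\kappa_1^3$.
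\end{ex}

In large genus the theorem produces missing relations. Let $FZ_g^d\subset\mathcal K_g^d$ be the span of the Faber--Zagier relations, and let $\mathcal P_g^d\subset\mathcal K_g^d$ be the span of the polynomials in Theorem \ref{unpointed}(A). Write $p(d)$ for the number of partitions of $d$.

\begin{cor}
Let $g$ and $d$ tend to infinity, with $d/g$ tending to a limit $\delta$ such that $\frac12<\delta<\frac23$. Then
$$\dim\frac{\mathcal P_g^d+FZ_g^d}{FZ_g^d}\ \sim\ \dim\frac{\mathcal K_g^d}{FZ_g^d}\ \sim\ p(d).$$
\end{cor}

\begin{proof}
The dimension of $\mathcal P_g^d$ is the number of partitions of $d$ with at most $2d-g+1$ parts. This bound grows linearly in $d$, while almost all partitions of $d$ have $O(\sqrt d\log d)$ parts [EL]. So $\dim\mathcal P_g^d\sim p(d)$, and it remains to show that $\dim FZ_g^d=o(p(d))$.

Put $s=3d-g-1$. For every $\tau>0$, the number of partitions of size at most $s$ with no part congruent to $2$ modulo $3$ is at most
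$$e^{s\tau}\prod_{k\not\equiv2\ (3)}(1-e^{-k\tau})^{-1}.$$
The logarithm of the product is asymptotic to $\pi^2/(9\tau)$ as $\tau\to0$. Taking $\tau=\pi/(3\sqrt s)$ gives
$$\log\dim FZ_g^d\leq\big(\tfrac{2\pi}3+o(1)\big)\sqrt s.$$
On the other hand $\log p(d)\sim\pi\sqrt{2d/3}$. The result follows because $\frac49(3\delta-1)<\frac23\delta$ for $\delta<\frac23$.
\end{proof}

\begin{rem}
Conjecture \ref{FZ} thus predicts that in this range most of the classes of Theorem \ref{unpointed}(A) are nonzero in the Chow ring, although the socle pairing does not detect them.

Our description of the kernel is complete for $n\geq1$ because the powers of $\psi_n$ in \eqref{pairing} test every coefficient of $\ev(f)$ below $x^g$. On $M_g$ only one coefficient is tested, and the kernel is not determined by the order alone. For example, Theorem \ref{unpointed} does not produce the class of degree $12$ on $M_{25}$ studied in [Pi].
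\end{rem}

\section{\bf Appendix: The identities \eqref{faber} and \eqref{closed}}

We first check that \eqref{faber} holds when one exponent is zero, by induction on $r$. For $r=1$ the exponent is $g-1>0$, so there is nothing to prove. Suppose that $r\geq 2$, that $k_r=0$, and that the other exponents are positive. The string equation writes the integral as a sum over $i<r$ of integrals on $\Mb_{g,r-1}$, in which $k_i$ is lowered by one. Each of these has at most one zero exponent. By induction the sum is
$$\gamma_g\,\frac{(2g-4+r)!}{\prod_{i<r}(2k_i-1)!!}\sum_{i<r}(2k_i-1).$$
The last factor is $2(g-2+r)-(r-1)=2g-3+r$, as required.

For \eqref{closed}, formula \eqref{change} gives, for any exponent $m$,
$$[y^i]\,\frac{(1-\rho)^{-m}}{1-2\rho}=[\rho^i]\,(1-\rho)^{-m-i-1}=\frac{(m+i+1)_i}{i!}.$$
For $m=\frac12$ this is $c_i/(\frac32)_i$, which proves the formula for $G_0$. Next,
$$\frac d{dy}(1-\rho)^{-1/2}=\frac12\cdot\frac{(1-\rho)^{-3/2}}{1-2\rho}.$$
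The case $m=\frac32$ therefore gives, for $i\geq1$,
$$[y^i]\,(1-\rho)^{-1/2}=\frac{(i+\frac32)_{i-1}}{2\cdot i!}=\frac{(\frac12)_{2i}}{i!\,(\frac32)_i}=\frac{b_i}{(\frac32)_i}.$$
The constant terms agree as well, and this proves the formula for $F_0$.

\end{document}
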